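\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bF}{\mathbf F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{When is a Function Securely Computable\\ at the Threshold?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function of correlated signals can be computed over a public channel without disclosing its value if its entropy is below a certain secret key capacity, and cannot if its entropy is above it. We study the case of equality. For any number of terminals, a single-letter zero-dispersion condition is shown to be necessary. For two terminals that both compute the function it is also sufficient, so that secure computability is characterized with no exceptional case. The same holds for any number of terminals when one of them observes all the signals. Whenever all terminals compute the function, the condition is equivalent to computability with logarithmic leakage. In the presence of a helper it can fail to be sufficient.
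\end{abstract}

\section{Introduction}
Two sensors record uniformly distributed readings every day, and wish to learn on which days their readings agree without letting a listener learn anything about those days. Suppose that the entropy of the daily answer is exactly the mutual information of the readings. If the readings are bits, we shall see that the task is impossible. For a certain source with nine-valued readings it is possible, but only by interactive communication. Entropies alone do not separate the two cases.

The general question was posed by Tyagi, Narayan and Gupta \cite{TNG}. The terminals in $\cM=\{1,\dots,m\}$ observe correlated signals, and those in $\cA\subseteq\cM$ must compute a function $G$ of the signals by public communication that is asymptotically independent of its value. Their main theorem compares $H(G)$ with an aided secret key (SK) capacity $C$: the task is feasible if $H(G)<C$ and infeasible if $H(G)>C$. The case $H(G)=C$ is left undecided. It arises naturally, for instance in the auction of \cite{TNG} when there are as many bidders as possible bids.

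We show that the threshold is governed by the random variables (rvs) whose expectations define $C-H(G)$. Each of them must have a positive mean or vanish identically; otherwise at least of the order of $\sqrt n$ bits leak from $n$ observations. Our main result is that for two terminals, both computing $G$, this condition is also sufficient. The difficulty is that the protocol cannot waste even a constant number of bits. The right amount of communication fluctuates on the scale $\sqrt n$, in general neither terminal knows it, and it is a function of the value that must be concealed.

For more terminals we prove sufficiency when one terminal observes everything, and sufficiency up to a leakage of $O(\log n)$ bits whenever $\cA=\cM$. We do not know whether this logarithm can always be removed. For $\cA\ne\cM$ we show that the condition is not sufficient in general.

Later work has extended \cite{TNG} to several functions \cite{Tya13} and to an eavesdropper with side information \cite{VCKZ}, at the level of rates. Closest to our converse are the single-shot bound of Tyagi and Watanabe \cite{TW15}, which can exclude some threshold cases but has no matching protocol there, and the fractional partition arguments of \cite{CN08,TN13}. Interactive protocols that adapt to the information density achieve the second-order SK length for two terminals \cite{HTW16}, and a variable-length SK within a logarithmic gap of the mutual information \cite{LA18}. We borrow from \cite{LA18} the device of hiding an observation in a shrinking list of decoys, and our multiterminal protocol adapts the recursive data exchange of \cite{TW17}. All of these protocols lose a number of bits that does not vanish. To our knowledge, the threshold had not been characterized even for two terminals.

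Section \ref{s_res} states the results, after preliminaries in Section \ref{s_pre}. Section \ref{s_pro} contains the proofs and Section \ref{s_dis} the questions that remain.

\section{Preliminaries}\label{s_pre}
We use the model of \cite{TNG}. Let $X_\cM=(X_1,\dots,X_m)$, $m\ge2$, be finite-valued rvs, and let $G=g(X_\cM)$ take values in $\cG$. Terminal $i$ observes the component $X_i^n$ of $n$ i.i.d.\ repetitions of $X_\cM$, and has independent private randomness $U_i$. The terminals broadcast messages in finitely many rounds, each message being a function of the sender's $(U_i,X_i^n)$ and of the earlier messages. The transcript is denoted by $\bF$.

\begin{definition}
A sequence of protocols \emph{computes $g$ for $\cA\neq\emptyset$} if every $i\in\cA$ recovers $G^n$ from $(U_i,X_i^n,\bF)$ with error probability tending to $0$. Its \emph{leakage} is $I(G^n\wedge\bF)$. The function $g$ is \emph{securely computable} by $\cA$ if it can be computed with leakage tending to $0$.
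\end{definition}

For nonempty $B\subsetneq\cM$, put $V_B=X_{B^c}$ if $\cA\nsubseteq B$, and $V_B=(X_{B^c},G)$ if $\cA\subseteq B$. The aided SK capacity of \cite{TNG} is
\[
C=H(X_\cM)-\min\Big\{\sum_{i}R_i:\ \sum_{i\in B}R_i\ge H(X_B\mid V_B)\text{ for all such }B\Big\}.
\]

\begin{theorem}[{\cite[Theorem 5]{TNG}}]\label{t_TNG}
If $H(G)<C$, then $g$ is securely computable by $\cA$, noninteractively. If $H(G)>C$, it is not securely computable by $\cA$.
\end{theorem}

We write $P$ for the probability mass function (pmf) indicated by its arguments, $h(\cdot\mid\cdot)=-\log P(\cdot\mid\cdot)$, and $h_b$ for the binary entropy. Logarithms are to the base $2$. A \emph{fractional partition} is a family $\la_B\ge0$, $\emptyset\ne B\subsetneq\cM$, with $\sum_{B\ni i}\la_B=1$ for every $i$. Its \emph{surplus} is the rv
\[
W_\la=h(X_\cM\mid G)-\sum_B\la_B\,h(X_B\mid V_B).
\]
By linear programming duality, $C-H(G)=\min_\la\E W_\la$.

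\begin{definition}
The \emph{zero-dispersion condition} is
\begin{equation}
\text{for every }\la,\quad \E W_\la>0\quad\text{or}\quad W_\la=0\text{ almost surely.}\tag{Z}
\end{equation}
\end{definition}
Since $W_\la$ is affine in $\la$, it suffices to check the finitely many extreme fractional partitions.

We shall use the following standard fact without comment. For sequences of pmfs $P,Q$, the variational distance tends to $0$ if and only if $Q/P\to1$ in $P$-probability, and this holds if $D(P\|Q)\to0$. The letter $c$ denotes positive constants that depend only on the source and on $g$, and may change from line to line.

\section{What happens at the threshold?}\label{s_res}
We begin with a converse that holds for all $m$ and $\cA$.

\begin{theorem}\label{t_con}
If (Z) fails, then every sequence of protocols computing $g$ for $\cA$ has leakage $\Omega(\sqrt n)$. Specifically, if $\E W_\la=0$, then
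\[
\liminf_n\frac{I(G^n\wedge\bF)}{\sqrt n}\ge\sqrt{\frac{\operatorname{Var}W_\la}{2\pi}}.
\]
In particular, (Z) is necessary for secure computability.
\end{theorem}

\subsection{Two Terminals}
For $\cA=\cM=\{1,2\}$ there is just one fractional partition, and its surplus is
$\log\big[P(X_1,X_2)P(G)/(P(X_1)P(X_2))\big]$. Our main result says that (Z) is then the exact answer.

\begin{theorem}\label{t_main}
A function $g$ is securely computable by $\cA=\cM=\{1,2\}$ if and only if either $H(G)<I(X_1\wedge X_2)$, or
\begin{equation}\label{e_id}
\frac{P(x_1,x_2)}{P(x_1)P(x_2)}=\frac1{P_G(g(x_1,x_2))}\quad\text{whenever }P(x_1,x_2)>0.
\end{equation}
\end{theorem}

\begin{example}
If $P_{X_1X_2}$ has full support and $G$ is not constant, then (\ref{e_id}) is impossible, since it would make $P_{X_1X_2}$ exceed $P_{X_1}\times P_{X_2}$ everywhere. Secure computability is then equivalent to the strict inequality. For instance, the modulo-two sum of uniform bits that differ with probability $\delta$ (cf.\ \cite[Example 1]{TNG}) is not securely computable when $h_b(\delta)=1/2$.\qed
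\end{example}

\begin{example}\label{x_nine}
Let $X_1$ be uniform on $\mathbb Z_9$ and $X_2=X_1+N$, where $N$ is independent of $X_1$ and takes the values $0,1,2,3,4$ with probabilities $\frac13,\frac16,\frac16,\frac16,\frac16$. Let $G=\one(X_1=X_2)$. Both sides of (\ref{e_id}) equal $3$ if $N=0$ and $3/2$ otherwise. Thus $H(G)=I(X_1\wedge X_2)$, and $g$ is securely computable.\qed
\end{example}

\subsection{Many Terminals}
\begin{theorem}\label{t_many}
Let $m\ge2$ be arbitrary.

(i) Suppose that $X_m$ determines $X_\cM$. Then $g$ is securely computable by $\cA$ if and only if (Z) holds. Equivalently, for each $i\in\cA\setminus\{m\}$, either $H(X_i)>H(G)$ or $P(X_i)=P(G)$ almost surely.

(ii) Suppose that $\cA=\cM$. If (Z) holds, then $g$ can be computed with leakage $O(\log n)$. Hence (Z) is necessary and sufficient for computation with leakage $o(\sqrt n)$.
\end{theorem}

\begin{example}
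In the auction of \cite{TNG}, $m-1$ bidders place independent uniform bids from $k$ values, and a server sees all the bids. Let the server break ties by a fair lottery, so that the winner is uniformly distributed. By part (i), the bidders can securely compute the winners exactly when $m\le k+1$. The value $m=k+1$ is the threshold case.\qed
\end{example}

\subsection{Two Negative Results}
At the threshold interaction can be indispensable, and (Z) is not sufficient for every $\cA$.

\begin{proposition}\label{p_neg}
(i) The function in Example \ref{x_nine} cannot be securely computed by noninteractive communication, even with randomization.

(ii) Let $m=2$ and $\cA=\{2\}$. Let $X_1$ and $N$ be independent and uniform on $\mathbb Z_3$ and $\{0,1\}$, respectively, and put $X_2=X_1+N$, $G=X_1-N$ in $\mathbb Z_3$. Then (Z) holds, but $g$ is not securely computable by $\cA$.
\end{proposition}

\section{Proofs}\label{s_pro}
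In this section $x$, $y$ and $\gamma$ denote sequences of length $n$, with $\gamma$ a value of $G^n$.

\subsection{Proof of Theorem \ref{t_con}}
The law of the transcript factors as $P(f\mid x)=\prod_i\alpha_i(f\mid x_i)$, where $\alpha_i$ is the product of the conditional probabilities of the messages of terminal $i$, given $x_i$ and the preceding messages. Likewise $P(f)=\prod_i\bar\alpha_i(f)$, where $\bar\alpha_i$ is the corresponding product conditioned on the preceding messages only. Given $(X_i^n,\bF)$, the rv $U_i$ is independent of $X_\cM^n$. We may therefore assume that the estimate of terminal $i$ is a function of $(X_i^n,\bF)$. Let $\cE$ be the event that all the estimates in $\cA$ are correct.

Let $p_i(x_i\mid x_1,\dots,x_{i-1},\gamma,f)$ be the conditional pmfs under the protocol, defined arbitrarily on null events. Put
\[
Q_B(x_B,f\mid v_B)=\prod_{i\notin B}\alpha_i(f\mid x_i)\prod_{i\in B}\bar\alpha_i(f)\,p_i(x_i\mid x_1,\dots,x_{i-1},\hat\gamma,f).
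\]
Here $\hat\gamma$ is the value of $G^n$ contained in $v_B$ if $\cA\subseteq B$, and otherwise is the estimate of a fixed terminal in $\cA\setminus B$. This is a conditional pmf. Indeed, the $p_i$ sum to one over $x_B$, and what remains is the law of a protocol in which the terminals in $B$ ignore their observations. Hence the rv
\[
\rho_B=\frac{Q_B(X_B^n,\bF\mid V_B^n)}{P(X_B^n,\bF\mid V_B^n)}
\]
has mean at most $1$. On $\cE$ it equals $P(X_B^n\mid V_B^n)^{-1}\prod_{i\in B}(\bar\alpha_ip_i/\alpha_i)$, with $\hat\gamma=G^n$.

Let $W^{(n)}$ be the sum of the $n$ copies of $W_\la$, and let $\iota=\log[P(\bF\mid G^n)/P(\bF)]$. Since $\prod_ip_i=P(x\mid\gamma,f)=P(x\mid\gamma)P(f\mid x)/P(f\mid\gamma)$, we obtain
\begin{equation}\label{e_prod}
\prod_B\rho_B^{\la_B}=2^{-W^{(n)}-\iota}\quad\text{on }\cE.
\end{equation}
Let $a=\sum_B\la_B\le m$. By the arithmetic--geometric mean inequality,
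$\E[\one_\cE\,2^{-(W^{(n)}+\iota)/a}]\le1$. Thus $\iota\ge-W^{(n)}-n^{1/4}$ with probability tending to $1$. Also, $\E 2^{-\iota}\le1$ gives $\E\iota^-\le 2$, so that $I(G^n\wedge\bF)=\E\iota\ge\E\iota^+-2$.

If $\E W_\la<0$, this grows linearly. If $\E W_\la=0$, the stated bound follows from the central limit theorem and Fatou's lemma.\qed

\subsection{Proof of Theorem \ref{t_main}}
By Theorems \ref{t_TNG} and \ref{t_con}, it remains to show that (\ref{e_id}) is sufficient. Write $X=X_1$, $Y=X_2$ and $I=I(X\wedge Y)=H(G)$. There is nothing to prove if $G$ is a function of each of $X$ and $Y$. By symmetry, we may assume that
\begin{equation}\label{e_slack}
I(X\wedge G)<I.
\end{equation}
In particular, $H(X\mid G)>0$. Call $\ell(x,y)=P(x,y)/(P(x)P(y))$ the \emph{level} of $(x,y)$. By (\ref{e_id}), $\ell(X^n,Y^n)=1/P(G^n)$.

The next lemma, proved in Appendix A, reduces the problem to conveying $X^n$ to terminal 2 with no waste.

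\begin{lemma}\label{l_close}
Let $\Xi$ be a finite-valued rv that is known to terminal 1 and determines $X^n$. Suppose that after communication $\bF$, terminal 2 forms an estimate $\hat\Xi$, possibly a failure symbol $\bot$, such that

(a) $\Pr(\hat\Xi\ne\Xi)\to0$ and $\Pr(\hat\Xi\notin\{\Xi,\bot\})=o(1/n)$;

(b) $I(G^n\wedge\bF)\to0$;

(c) $P(\Xi\mid\bF)/P(G^n)\to1$ in probability.

\noindent Then $g$ is securely computable by both terminals.
\end{lemma}

\emph{Case 1: some rv $V$, a function of each of $X$ and $Y$, makes them conditionally independent.} Then (\ref{e_id}) gives $P(V^n)=P(G^n)$. Terminal 1 publishes a codebook $\bF=(x_v)$ indexed by the values $v$ of $V^n$. The entry at $V^n$ is $X^n$, and the others are drawn independently from $P(\cdot\mid v)$. Terminal 2 reads off $\Xi=X^n$ without error. We have $P(f)=\prod_vP(x_v\mid v)$ and $P(X^n\mid\bF)=P(V^n)$, so (a) and (c) hold.

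Further, $P(f\mid\gamma)/P(f)=\sum_vP(x_v\mid\gamma)/P(x_v\mid v)$. Applying Jensen's inequality to the entries other than $X^n$, as in the usual soft covering argument,
\[
I(G^n\wedge\bF)\le\E\log\Big(1+\frac{P(X^n\mid G^n)}{P(X^n\mid V^n)}\Big)=\E\log\big(1+P(G^n\mid X^n)\big).
\]
This tends to $0$ because $H(G\mid X)>0$.

\emph{Case 2: there is no such $V$.} Then $H(X\mid Y)>0$. Terminal 1 will hide $X^n$ in a shrinking set of candidates, and must be told when to stop shrinking it. A public instruction would disclose the level. Terminal 2 therefore writes its instructions in the few rows of a large table that it finds plausible, and fills the other rows at random. Terminal 1 obeys a single row, whose index is secret. A final check with further tables makes undetected errors rare enough for (a).

\subsubsection*{Parameters}
Put
\[
k=\lceil(\log n)^{3/2}\rceil,\quad r=\lceil\log n\rceil,\quad K=r^3,\quad K'=r^3+r^2,\quad T=(n+1)^{|\cG|+1},\quad\Lambda=TK'.
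\]
Let $\cT$ consist of the pairs $(u,v)$ of $k$-sequences with $P_{XY}^k(u,v)>0$ whose joint type is within $k^{-2/5}$ of $P_{XY}$ in every entry. Choose $\Delta=\Theta(k^{3/5})$ so that $|\log[P(u\mid v)/P(u)]-kI|\le\Delta$ on $\cT$. Put $N=\lceil2^{kI+2\Delta}\rceil$ and $b=2^{3\Delta+2}$. Since $\Delta=\Theta((\log n)^{9/10})$,
\begin{equation}\label{e_ord}
\Lambda=2^{o(k)},\qquad\Lambda^{(r+1)(b+1)}=2^{n^{o(1)}},\qquad 2^{-\Delta}=o(r^{-d})\ \text{ for every fixed }d.
\end{equation}

Take $(r+1)k$ disjoint segments of $\lfloor n/((r+1)k)\rfloor$ time instants, and assign $k$ segments to each $s\in\{0,\dots,r\}$. An \emph{$s$-header} is a pair $\theta=(\sigma,u)$, where $\sigma$ selects one instant from each of these $k$ segments and $u$ is a $k$-sequence of $X$-symbols. Under its \emph{background law} $\nu$, $\sigma$ is uniform and $u\sim P_X^k$ is independent of $\sigma$. For a value $z$ of $X^n$, $Y^n$ or $G^n$, put
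\[
w(\theta,z)=P(u\mid z_\sigma)/P(u),
\]
where $P(u\mid x_\sigma)=\one(u=x_\sigma)$. The header is \emph{typical for $y$} if $(u,y_\sigma)\in\cT$.

Fix $I'$ with $I(X\wedge G)<I'<I$. For each $x$, allot $\lfloor T\Pr(\ell(x,Y^n)=l\mid X^n=x)\rfloor$ of the \emph{slots} $1,\dots,T$ to each level $l\ge2^{nI'}$, in decreasing order of $l$ and starting from slot $1$. Let $\ell_t(x)$ be the level of slot $t$, with $\ell_t(x)=2^{nI'}$ for the unallotted slots at the end. Then $\ell_t(x)$ is nonincreasing in $t$.

For every $x$, terminal 2 privately draws $\tau(x)$ uniformly from the slots allotted to the level $\ell(x,Y^n)$. If there are none, $\tau(x)$ is undefined. Given $X^n=x$, the rv $\tau(x)$ equals each allotted slot with probability at least $1/T$. There are at most $(n+1)^{|\cG|}$ levels, and $\Pr(\ell(X^n,Y^n)<2^{nI'})\to0$. So the expected fraction of unallotted slots tends to $0$, and
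\begin{equation}\label{e_slot}
(X^n,\tau(X^n))\text{ is within variational distance }o(1)\text{ of }P_{X^n}\times\mathrm{unif}\{1,\dots,T\}.
\end{equation}

\subsubsection*{The protocol}
\emph{Step 1 (tables).} For each $s$, independently, terminal 1 draws a secret $J_s$ uniformly from $\{1,\dots,N\}$ and publishes a table of $s$-headers $\theta_{s,1},\dots,\theta_{s,N}$. Row $J_s$ holds $(\sigma,X^n_\sigma)$ with $\sigma$ uniform, and the other rows are i.i.d.\ with law $\nu$. Let $\Theta$ be the collection of tables, and let $\Xi=(X^n,J)$ with $J=(J_0,\dots,J_r)$. For a \emph{candidate} $\xi=(x,j)$, put
\[
\pi(\xi)=P(x)\prod_{s=0}^r\frac{w(\theta_{s,j_s},x)}N\le2^{O(rk)}P(x).
\]
Then $\Pr(\Xi=\xi,\Theta)=\pi(\xi)\nu(\Theta)$, where $\nu(\Theta)$ is the product background law.

Terminal 2 gives row $i$ of table $s$ the weight $\omega_s(i)=w(\theta_{s,i},Y^n)/N$. Its \emph{list} $L_s$ consists of the rows typical for $Y^n$ if their total weight is at most $1+2^{-\Delta/3}$, and is empty otherwise. A typical row has weight between $2^{-3\Delta-1}$ and $2^{-\Delta}$, so $|L_s|\le b$.

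\emph{Step 2 (candidates).} Terminal 1 privately draws sets of candidates $S_1\supseteq\dots\supseteq S_T$. All of them contain $\Xi$. Independently for each $\xi=(x,j)\ne\Xi$,
\[
\Pr(\xi\in S_t)=p_t(\xi):=\min\{1,K\ell_t(x)\pi(\xi)\}.
\]
We say that $\xi$ lies in row $j_0$ of table $0$. It is a \emph{hit} if $j_s\in L_s$ for all $s$, $\tau(x)$ is defined, and $\xi\in S_{\tau(x)}$.

\emph{Step 3 (stopping).} In stage $t=1,\dots,T$, terminal 1 publishes the members of $S_t$ in those rows of table $0$ that have not been stopped. Terminal 2 then stops some rows. A row in $L_0$ is stopped at the first stage $t$ at which it contains a hit with $\tau(x)=t$, and one such hit is \emph{recorded}. If it contains no hit, it is stopped at stage $T$. Each row outside $L_0$ is stopped at an independent, uniformly distributed stage.

\emph{Step 4 (colors).} Terminal 2 publishes a color in $\{1,\dots,K'\}$ for every row of table $0$. If at most $K'$ hits were recorded, their rows get distinct colors, chosen uniformly at random. All the other rows (every row, if there are more than $K'$ recorded hits) get independent uniform colors. Terminal 1 announces the color $\chi$ of row $J_0$. If at most $K'$ hits were recorded and one of them has color $\chi$, call it $\hat\xi=(\hat x,\hat\jmath)$.

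\emph{Step 5 (check).} In each table $s\ge1$, terminal 2 publicly flags all the rows of $L_s$ except $\hat\jmath_s$ (all of them, if $\hat\xi$ is undefined). It flags each row outside $L_s$ independently with probability $r^{-2}$. Terminal 1 announces acceptance if none of $J_1,\dots,J_r$ is flagged. Set $\hat\Xi=\hat\xi$ if $\hat\xi$ is defined and accepted, and $\hat\Xi=\bot$ otherwise.

\subsubsection*{Proof of (a)}
The events $\{J_s\notin L_s\}$ are independent, since different tables use different instants. The header in row $J_s$ is atypical with probability at most $2^{-ck^{1/5}}$, by Hoeffding's inequality. The total weight of the other typical rows has conditional mean at most $1$ and variance at most $2^{-\Delta}$. By Chebyshev's inequality,
\[
\delta:=\max_s\Pr(J_s\notin L_s)\le2^{-ck^{1/5}}+O(2^{-\Delta/3})=o(1/r).
\]

Condition on $\Xi,Y^n,\Theta$ and the slots $\tau$. The candidates other than $\Xi$ are hits independently, with probabilities at most $K\ell(x,Y^n)\pi(\xi)$. Sum over $x$, using $\ell(x,y)P(x)=P(x\mid y)$ and the disjointness of the segments. This shows that the expected number of false hits with a given $j\in\prod_sL_s$ is at most
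\begin{equation}\label{e_hits}
K\prod_{s=0}^r\omega_s(j_s).
\end{equation}
By (\ref{e_ord}), the expected total number of false hits is at most $K(1+2^{-\Delta/3})^{r+1}=K+o(1)$, and the expected number in row $J_0$ is at most $2K2^{-\Delta}=o(1)$.

Let $\mathcal S$ be the event that $J_s\in L_s$ for all $s$, $\tau(X^n)$ is defined, row $J_0$ has no false hit, and there are at most $K'$ hits. By the above, (\ref{e_slot}) and Chebyshev's inequality, $\Pr(\mathcal S)\to1$. On $\mathcal S$, row $J_0$ is stopped at stage $\tau(X^n)$, none of the $J_s$ is flagged, and $\hat\Xi=\Xi$.

An undetected error requires a false hit with $j_s=J_s$ for every $s\ge1$ such that $J_s\in L_s$. There are at least $r/2$ such $s$, except with probability at most $2^r\delta^{r/2}$. When there are, (\ref{e_hits}) bounds the expected number of such false hits by $2K2^{-r\Delta/2}$. Both bounds are $o(1/n)$, which proves (a).

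\subsubsection*{The labels}
Let $\bF_0$ be the transcript without the acceptance bit. Since acceptance has probability tending to $1$, this bit has vanishing entropy, and its conditional probability given $\bF_0$ tends to $1$ in probability. It is a function of $(\Xi,\bF_0)$. Hence it suffices to prove (b) and (c) for $\bF_0$.

The \emph{label} of a row is its stopping stage and color in table $0$, and its flag in any other table. Under the \emph{background law}, all labels are independent and are distributed as those of the rows outside the lists. Each value of a label then has probability at least $1/\Lambda$. Let $\Gamma$ be the array of labels, and let $\Omega=(\Theta,S_1,\dots,S_T)$. Then $\bF_0$ is a function of $\Phi=(\Omega,\Gamma,\chi)$.

By the symmetry of the colors, $\chi$ is uniform and independent of $(\Xi,Y^n,\Omega,\tau)$. Let $\mathcal D$ be the set of rows $\bigcup_s(L_s\cup\{J_s\})$, taken in their respective tables. Given $(\Xi,Y^n,\Omega,\chi)$ and the labels in $\mathcal D$, the remaining labels have the background law. So the conditional law of $\Gamma$ has a density, with respect to the background law, that depends only on the labels in $\mathcal D$.

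If $\kappa,\kappa'$ are densities depending only on the labels in $\mathcal D,\mathcal D'$, respectively, then under the background law
\begin{equation}\label{e_kk}
\E[\kappa\kappa']\le\Lambda^{|\mathcal D\cap\mathcal D'|}.
\end{equation}
This is clear for point masses, and follows in general by taking mixtures.

Consider the lists formed from two sequences $y,y'$. Among any set of rows of table $s$ with i.i.d.\ background headers, let $\mu$ be the number of rows in both lists. Then $\mu\le b$, and $\mu$ is dominated by a binomial rv. Hence
\begin{equation}\label{e_M}
\E\Lambda^\mu\le M_s(y,y'):=\min\big\{\Lambda^b,\ e^{\Lambda N\nu(\theta\text{ is typical for both }y\text{ and }y')}\big\}.
\end{equation}
The following lemma is proved in Appendix B.

\begin{lemma}\label{l_over}
In Case 2, let $Z$ be either $X$ or $G$, and let $Y'$ be a conditionally independent copy of $Y$ given $Z$. For large $n$, $M_s(Y^n,Y'^n)\le1+2^{-ck}$ outside an event of probability at most $2^{-\sqrt n}$.
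\end{lemma}
By (\ref{e_ord}), the exceptional event contributes $O(2^{-\sqrt n/2})$ to the mean of $M_s$, even after multiplication by $2^{O(k)}$.

\subsubsection*{Proof of (b)}
Let $Q$ be the following law of $\Phi$. All headers and labels have their background laws, $\chi$ is uniform and independent of the rest, and the sets $S_t$ are drawn as in Step 2 with no candidate forced in. Given $\zeta=(x,y,j)$, the value of $(X^n,Y^n,J)$, and with $\xi=(x,j)$, the density of $\Phi$ with respect to $Q$ is
\[
\rho_\zeta(\Phi)=\prod_sw(\theta_{s,j_s},x)\cdot\frac{\one(\xi\in S_T)}{p_T(\xi)}\cdot\kappa_\zeta(\Gamma\mid\Omega,\chi).
\]
It is read as $0$ if $\pi(\xi)=0$. Let $\zeta'=(x',y',j')$ be a conditionally independent copy of $\zeta$ given $G^n=\gamma$, and let $\theta^*_s=\theta_{s,j_s}$ be the true headers. By Jensen's inequality,
\begin{equation}\label{e_jen}
D(P_{G^n\Phi}\|P_{G^n}\times Q)\le\E\log\E\big[\rho_{\zeta'}(\Phi)\mid\zeta,\theta^*\big].
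\end{equation}

In the inner expectation, average first over the labels, using (\ref{e_kk}), and then over the sets $S_t$. The second average gives a factor of at most $1$ if $\xi'\ne\xi$, and $1/p_T(\xi)$ if $\xi'=\xi$. The contribution of $\xi'=\xi$ is therefore at most
\[
\psi:=\Lambda^{(r+1)(b+1)}\frac{P(x\mid\gamma)}{P(x)}\frac{\pi(\xi)}{p_T(\xi)}
\le2^{o(n)}\Big(P(x\mid\gamma)+2^{-nI'}\frac{P(x\mid\gamma)}{P(x)}\Big).
\]
Since $H(X\mid G)>0$ and $I(X\wedge G)<I'$, this is exponentially small except with exponentially small probability. It is always at most $2^{O(n)}$. Hence $\E\log(1+\psi)\to0$.

Given $\gamma$, the pair $(x',y')$ has independent coordinates. The remaining contribution is thus at most $\prod_s\phi_s$, where
\[
\phi_s=\E\big[w(\theta_{s,j_s'},x')\,\Lambda^{|(L_s\cup\{j_s\})\cap(L_s'\cup\{j'_s\})|}\mid\zeta,\theta^*\big].
\]
With probability $1/N$ we have $j_s'=j_s$, and this row contributes $\Lambda w(\theta^*_s,x')$. Otherwise, the factor $w(\theta_{s,j'_s},x')$ changes the law of row $j_s'$ to that of $(\sigma',x'_{\sigma'})$, with $\sigma'$ uniform. Let $a$ indicate that $\theta_s^*$ is typical for $y'$, and let $a'$ be the probability, over $\sigma'$, that $(\sigma',x'_{\sigma'})$ is typical for $y$. The two rows $j_s,j_s'$ then contribute at most $(1+\Lambda a)(1+\Lambda a')$. In both cases the other rows are covered by (\ref{e_M}). Therefore
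\[
\phi_s\le\E\Big[\Big(1+\frac\Lambda Nw(\theta_s^*,x')+2\Lambda^2(a+a')\Big)M_s(y,y')\ \Big|\ \zeta,\theta^*\Big].
\]

Unconditionally, $\E a=\E a'=\Pr((X^k,Y'^k)\in\cT)$, where $X-G-Y'$ is a Markov chain. By (\ref{e_slack}), $I(X\wedge Y')<I$, so $P_{XY'}\ne P_{XY}$ and this probability is at most $2^{-ck}$. The conditional mean of $w(\theta_s^*,x')$ is $w(\theta^*_s,\gamma)$. Lemma \ref{l_over} with $Z=G$ now gives
\[
\phi_s\le1+\frac{2\Lambda}Nw(\theta_s^*,\gamma)+e_s,\qquad e_s\ge0,\quad\E e_s\le2^{-ck}.
\]
Here $\log w(\theta_s^*,\gamma)$ is a sum of $k$ bounded i.i.d.\ terms with mean $I(X\wedge G)<I$, while $N\ge2^{kI}$. By Hoeffding's inequality, the logarithm of the bound on $\phi_s$ has mean at most $2^{-ck}$.

Thus (\ref{e_jen}) is at most $(r+1)2^{-ck}+\E\log(1+\psi)$, which tends to $0$. Let $q$ be the law of $\bF_0$ under $Q$. By data processing, $D(P_{G^n\bF_0}\|P_{G^n}\times q)\to0$. This proves (b), and also shows that
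\begin{equation}\label{e_q}
P(\bF_0)/q(\bF_0)\to1\quad\text{in probability.}
\end{equation}

\subsubsection*{Proof of (c)}
We claim that the law of $(\Xi,\Omega,\Gamma)$ is within variational distance $o(1)$ of the law $\tilde P$ under which $(\Xi,\Omega)$ is unchanged and $\Gamma$ is independent of it, with the background law.

Let $\Gamma_J$ be the labels of rows $J_0,\dots,J_r$. On $\mathcal S$ they consist of $\tau(X^n)$, $\chi$ and no flags. Given $X^n$, the pair $(Y^n,\tau)$ is independent of $(J,\Omega)$. Moreover, $r$ background rows carry no flag with probability at least $1-1/r$. By (\ref{e_slot}) and the uniformity of $\chi$, the claim holds with $\Gamma_J$ in place of $\Gamma$.

Given $(\Xi,\Omega)$, $Y^n=y$ and $\Gamma_J=v$, the other labels have a density $\kappa_{y,v}$ that depends only on the rows in the sets $L_s\setminus\{J_s\}$. Put
\[
\beta(y,v)=\Pr(Y^n=y,\Gamma_J=v\mid\Xi,\Omega)\le P(y\mid X^n).
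\]
Replacing those labels by independent background labels changes the joint law by at most
\[
\sum_v\E\Big|\sum_y\beta(y,v)(\kappa_{y,v}-1)\Big|
\le\Lambda2^r\Big(\prod_s\E M_s(Y^n,Y'^n)-1\Big)^{1/2},
\]
where $Y'$ is a conditionally independent copy of $Y$ given $X$. The inequality uses the Cauchy--Schwarz inequality, (\ref{e_kk}), (\ref{e_M}), and the fact that $v$ has $\Lambda2^r$ values. By Lemma \ref{l_over} with $Z=X$, the right side is at most $2^{o(k)-ck}$. This proves the claim.

The transcript $\bF_0$ is a function of $(\Xi,\Omega,\Gamma)$. Under $\tilde P$, if $f$ stops row $j_0$ at stage $t$ and $(\xi,f)$ has positive probability, then
\[
\tilde P(\xi,f)=q(f)\cdot\pi(\xi)\cdot\frac1{p_t(\xi)}\cdot K'.
\]
The last three factors account for the tables, for the presence of $\xi$ in the published sets of its row, and for the announced color.

On $\mathcal S$ we have $\ell_t(X^n)=1/P(G^n)$. Also $K\ell_t(X^n)\pi(\Xi)\le2^{O(rk)}P(X^n\mid Y^n)$, which is less than $1$ with probability tending to $1$. Hence, with probability tending to $1$,
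\[
\tilde P(\Xi,\bF_0)=\frac{K'}K\,q(\bF_0)\,P(G^n).
\]
Since $K'/K\to1$, the claim and (\ref{e_q}) give (c). Lemma \ref{l_close} completes the proof.\qed

\subsection{Proof of Theorem \ref{t_many}}
(i) For $i\in\cA\setminus\{m\}$, unit weights on $\{i\}$ and its complement give $W_\la=h(X_i)-h(G)$. So secure computability implies (Z), which implies the stated condition. Assume that condition.

We use the Pippenger--Spencer theorem \cite{PS89}, in the form given by Kahn \cite[Theorem 1.1]{Kah96}. \emph{For every $d$ and $\ep>0$ there is $\eta>0$ with the following property. If a hypergraph has edges of size at most $d$, each vertex is in at most $D$ edges, and each pair of vertices is in at most $\eta D$ edges, then its edges can be colored with at most $(1+\ep)D$ colors so that intersecting edges get different colors.} Repeated edges are allowed, as one sees by adding a private vertex to each edge.

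Consider the terminals in $\cA\setminus\{m\}$. If $X_i$ is a function of $G$, then it determines $G$, because $H(X_i)\ge H(G)$. Discard such terminals. Among terminals whose observations determine one another, keep only one. For the remaining $i\ne j$, both $H(X_i,G)$ and $H(X_i,X_j)$ exceed $H(G)$.

Call a value $x$ of $X^n_\cM$, with $\gamma=g^n(x)$, \emph{good} if, for all the remaining $i\ne j$,
\[
P(x_i)\le P(\gamma),\qquad P(x_i,\gamma)\le2^{-cn}P(\gamma),\qquad P(x_i,x_j)\le2^{-cn}P(\gamma).
\]
For small $c$, the probability $e$ that $X_\cM^n$ is not good tends to $0$. For each good $x$, take $\lfloor DP(x\mid\gamma)\rfloor$ copies of the edge consisting of $\gamma$ and the remaining $x_i$, regarded as vertices in disjoint classes. Choose $D$ so large that rounding loses at most a factor $1+\ep$. Each vertex is in at most $D$ edges, and each pair is in at most $2^{-cn}D$. For large $n$, fix a coloring as above.

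Terminal $m$ announces the color of a uniformly chosen copy of its edge, or $\bot$ if $x$ is not good. At most one edge of that color contains $x_i$, so terminal $i$ recovers $\gamma$. At most one contains $\gamma$, so each color has conditional probability at most $(1+\ep)/D$ given $\gamma$. Comparing with the law that puts mass $e$ on $\bot$ and is otherwise uniform gives
\[
I(G^n\wedge\bF)\le2\log(1+\ep)+h_b(e).
\]
Let $\ep$ tend to $0$ slowly.

(ii) By Theorem \ref{t_TNG}, we may assume that $H(G)=C$. For a partition $\Pi$ of $\cM$ into at least two cells, and $\gamma=g^n(x)$, put
\[
W_\Pi(x)=\sum_{A\in\Pi}h(x_A)-h(x)-(|\Pi|-1)h(\gamma).
\]
This is $|\Pi|-1$ times the $n$-letter surplus of the weights $\la_{A^c}=1/(|\Pi|-1)$, $A\in\Pi$. By Chan and Zheng \cite{CZ10}, when all terminals of a source seek the key, its SK capacity is the minimum over partitions of $\big(\sum_AH(X_A)-H(X_\cM)\big)/(|\Pi|-1)$. Hence some partition has $\E W_\Pi=0$. Fix such a $\Pi$ with the most cells. By (Z), $W_\Pi=0$ almost surely.

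If $A\in\Pi$ and $|A|\ge2$, then the SK capacity of the source $X_A$ exceeds $H(G)$. Otherwise, splitting $A$ by its minimizing partition would produce a zero-mean partition with more cells. By the omniscience formula for SK capacity \cite{CN04}, there are rates with
\[
\sum_{i\in A}R_i<H(X_A)-H(G),\qquad\sum_{i\in B}R_i>H(X_B\mid X_{A\setminus B})\quad(\emptyset\ne B\subsetneq A).
\]
Terminal $i\in A$ first sends $\lceil nR_i\rceil$ random hash bits of its observation. Singleton cells send nothing at this point.

Call $x$ \emph{admissible} if it has positive probability and is typical with a small fixed tolerance, if $W_{\Pi'}(x)\ge0$ for every partition $\Pi'$, and if, for each $A\in\Pi$, $h(x_A)-h(\gamma)$ is at least the number of bits just sent from $A$. By (Z), the true $x$ is admissible except with exponentially small probability. (For a singleton cell, the last requirement follows from $W_{\{A,A^c\}}\ge0$.) By the usual Slepian--Wolf union bound, again with exponentially small exception, no typical $x_A'\ne x_A$ with the same hashes agrees with $x_A$ at any terminal.

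A leader in each cell thus learns $x_A$, and announces its type. Stages are now indexed by an integer $t$, decreasing from $\lceil n\max_z h(z)\rceil$ to $0$, where $z$ ranges over the support of $G$. In stage $t$, each leader adds just enough random hash bits of $x_A$ to bring the total from its cell to at least $h(x_A)-t+4\log n$. Call $x'$ \emph{eligible} if it is admissible, matches all the announced types and hashes, and has $h(g^n(x'))\ge t$. Terminal 1 stops the protocol when some eligible $x'$ agrees with its own observation.

A false eligible $x'$ agrees with $x$ on a union $S\ne\cM$ of cells and differs from it at every other terminal. Suppose that $S\ne\emptyset$. Admissibility, for the partition consisting of $S$ and the cells outside it, gives
\[
h(x')\le h(x_S)+\sum_{A\nsubseteq S}(h(x_A)-t).
\]
So, before hashing, there are at most $2^{\sum_{A\nsubseteq S}(h(x_A)-t)}$ such sequences, and one of them matches the hashes with probability at most $n^{-4}$. If $S=\emptyset$ and $g^n(x')=\gamma$, the same count follows from $W_\Pi(x')\ge0$, with $h(\gamma)$ in place of $h(x_S)$.

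There are $O(n)$ stages. Hence, for some fixed choice of hash functions and except with probability $O(n^{-3})$, the protocol stops at $t=\lfloor h(\gamma)\rfloor$, and $x$ is determined by $\bF$ together with any one $x_i$, and also by $\bF$ together with $\gamma$.

In that event, since $W_\Pi=0$, the number of hash bits is
\[
\sum_{A\in\Pi}(h(x_A)-h(\gamma))+O(\log n)=h(x\mid\gamma)+O(\log n).
\]
It is always $O(n)$. The types and the stopping stage determine this number and have entropy $O(\log n)$. So $H(\bF)\le nH(X_\cM\mid G)+O(\log n)$. By Fano's inequality, $H(\bF\mid G^n)\ge nH(X_\cM\mid G)-o(1)$. The leakage is the difference of these two entropies, and is $O(\log n)$. The last assertion follows from Theorem \ref{t_con}.\qed

\subsection{Proof of Proposition \ref{p_neg}}
In both parts, $X_2=X_1+N$ and the circulant matrix $P_{X_2\mid X_1}$ is invertible. Indeed, $2+z+z^2+z^3+z^4$ vanishes at no ninth root of unity, and $1+z$ vanishes at no cube root of unity.

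We first observe that $G^n$ cannot be recovered from $(X_2^n,E)$ if $X_2^n-X_1^n-E$ is a Markov chain and $E$ is asymptotically independent of $X_2^n$ in variational distance. To see this, let $E'=(E,X_{22},\dots,X_{2n})$. Then $X_{21}-X_{11}-E'$ is a Markov chain, and $X_{21}$ is asymptotically independent of $E'$. Inverting the matrix shows that the same is true of $X_{11}$, and hence of the pair $(X_{11},X_{21})$. Since $G$ is not a function of $X_2$, its first symbol cannot be recovered with vanishing error.

The only surplus vanishes identically in both parts. In (ii), this is because $h(X_\cM\mid G)=h(X_1\mid X_2)=1$ and $h(X_2\mid X_1,G)=0$. For a secure protocol, (\ref{e_prod}) then gives $\rho_{\{1\}}\rho_{\{2\}}\to1$ in probability. Both factors have mean at most $1$, so $\E(\sqrt{\rho_{\{1\}}}-\sqrt{\rho_{\{2\}}})^2\to0$ by Fatou's lemma, and each factor tends to $1$ in probability. Summing $Q_{\{1\}}$ over $x_1$ shows that the law of $(X_2^n,\bF)$ is within variational distance $o(1)$ of
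\begin{equation}\label{e_hyb}
P(x_2)\,\bar\alpha_1(f)\,\alpha_2(f\mid x_2).
\end{equation}

(i) Let $\bF=(F_1,F_2)$ be noninteractive. By (\ref{e_hyb}), $F_1$ is asymptotically independent of $X_2^n$. Terminal 2 learns nothing from $F_2$, so the observation with $E=F_1$ gives a contradiction.

(ii) Here $(X_1,G)$ determines $X_2$, so $\rho_{\{2\}}=\bar\alpha_2/\alpha_2$. Since this tends to $1$, (\ref{e_hyb}) shows that $\bF$ is asymptotically independent of $X_2^n$. For the same reason, the law of $(X_1^n,X_2^n,\bF)$ is within distance $o(1)$ of $P(x_1,x_2)\alpha_1(f\mid x_1)\bar\alpha_2(f)$, under which $X_2^n-X_1^n-\bF$ is a Markov chain. Apply the observation to this law with $E=\bF$.\qed

\section{Discussion}\label{s_dis}
At the threshold, the comparison of entropies in \cite{TNG} must be replaced by a pointwise comparison. The resulting condition (Z) is always necessary. It is an exact characterization for two terminals that both compute the function, and for any network with a terminal that observes everything. For $\cA=\cM$, the least leakage is either $O(\log n)$ or $\Omega(\sqrt n)$, according as (Z) holds or fails.

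Two questions are not settled here. For $\cA=\cM$ and $m\ge3$, we expect (Z) to imply vanishing leakage, but in general have proved only the bound $O(\log n)$. Extending our two-terminal protocol would require hiding the stopping instructions from several coalitions at once. For $\cA\ne\cM$, Proposition \ref{p_neg} shows that some further condition is needed, and we do not know what it is.

The protocol of Theorem \ref{t_main} uses private randomization, polynomially many rounds and very long messages. Some interaction is unavoidable by Proposition \ref{p_neg}. It would be of interest to know whether a bounded number of rounds suffices.

\section*{Appendix A}
We prove Lemma \ref{l_close}. By (b) and (c), there are $\eta_n\downarrow1$ such that $(\Xi,G^n,\bF)$ lies, with probability tending to $1$, in
\[
\mathcal B=\{(\xi,\gamma,f):\ P(\xi\mid f)\le\eta_nP(\gamma),\ \ P(\gamma\mid f)\le\eta_nP(\gamma)\}.
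\]
Let $\cE=\{\hat\Xi=\Xi,\ (\Xi,G^n,\bF)\in\mathcal B\}$ and $e=\Pr(\cE^c)\to0$. For each $f$, form the matrix
\[
a_f(\xi,\gamma)=\frac{\Pr(\Xi=\xi,G^n=\gamma,\cE\mid\bF=f)}{\eta_nP(\gamma)}.
\]
The two inequalities in $\mathcal B$ bound its row sums and its column sums, respectively, by $1$. By the Birkhoff--von Neumann theorem, such a matrix is a convex combination of $0$--$1$ matrices with at most one $1$ in each row and column. So there is a law $Q_f$ on partial matchings between the values of $\Xi$ and of $G^n$ that includes each pair $(\xi,\gamma)$ with probability $a_f(\xi,\gamma)$.

If $\hat\Xi\ne\bot$, terminal 2 computes an estimate $\hat G^n$ from $\hat\Xi$ and $Y^n$. If moreover $a_\bF(\hat\Xi,\hat G^n)>0$, it sends a matching $M$ drawn from $Q_\bF$, conditioned to contain $(\hat\Xi,\hat G^n)$. Otherwise it sends $M=\bot$. Terminal 1 outputs the partner of $\Xi$ in $M$. On $\cE$, both terminals obtain $G^n$.

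Let $M'=M$ on $\cE$ and $M'=\bot$ elsewhere. For every matching $\mu$,
\[
\Pr(G^n=\gamma,\bF=f,M'=\mu)\le P(f)\sum_{\xi:(\xi,\gamma)\in\mu}\eta_nP(\gamma)Q_f(\mu)\le\eta_nP(\gamma)P(f)Q_f(\mu).
\]
Compare the conditional law of $(\bF,M')$ given $G^n$ with the pmf that equals $(1-e)P(f)Q_f(\mu)$ at $(f,\mu)$ and $eP(f)$ at $(f,\bot)$. With $\iota=\log[P(\bF\mid G^n)/P(\bF)]$, this gives
\[
I(G^n\wedge\bF,M')\le\log\eta_n+h_b(e)+\E[\one_{\cE^c}\,\iota].
\]
Since $\E 2^{-\iota}\le1$, Jensen's inequality gives $\E[\one_\cE\,\iota]\ge(1-e)\log(1-e)$. So the last term above is at most $I(G^n\wedge\bF)+o(1)$, and $I(G^n\wedge\bF,M')\to0$.

Finally, $\ep:=\Pr(M\ne M')=o(1/n)$ by (a). Replacing $M'$ by $M$ changes the mutual information by at most $h_b(\ep)+\ep n\log|\cG|$, which tends to $0$.\qed

\section*{Appendix B}
We prove Lemma \ref{l_over}. Let $U\sim P_X$ be independent of $(Y,Y')$. By the method of types,
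\[
\Pr\big((U^k,Y^k)\in\cT,\ (U^k,Y'^k)\in\cT\big)\le2^{-k(E-o(1))},
\]
where $E$ is the minimum of
\[
D(Q\|P_X\times P_{YY'})=I_Q(U\wedge Y,Y')+D(Q_{YY'}\|P_{YY'})
\]
over the pmfs $Q$ with $Q_{UY}=Q_{UY'}=P_{XY}$. Clearly $E\ge I$.

Suppose that $E=I$. A minimizer then has $Q_{YY'}=P_{YY'}$ and satisfies both Markov conditions $U-Y-Y'$ and $U-Y'-Y$. As in the familiar double Markovity argument (cf.\ \cite{CK11}), it follows that $P_{X\mid Y}(\cdot\mid v)=P_{X\mid Y}(\cdot\mid v')$ whenever $P_{YY'}(v,v')>0$. So the rv $V=P_{X\mid Y}(\cdot\mid Y)$ is a function of $Z$ as well as of $Y$. Also, $X-V-Y$ is a Markov chain. If $Z=X$, this places us in Case 1. If $Z=G$, it gives $I=I(X\wedge V)\le I(X\wedge G)$, contrary to (\ref{e_slack}). Hence $E>I$.

Fix $\ep>0$ with $\log(1+\ep)<E-I$. By Hoeffding's inequality, except with probability $O(k)2^{-cn/(rk)}\le2^{-\sqrt n}$, the joint type of $(Y^n,Y'^n)$ on each of the $k$ segments of table $s$ is entrywise at most $(1+\ep)P_{YY'}$. For such a pair $(y,y')$ and uniform $\sigma$, the law of $(y_\sigma,y'_\sigma)$ is at most $(1+\ep)^kP_{YY'}^k$. Therefore
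\[
\Lambda N\,\nu(\theta\text{ is typical for both }y\text{ and }y')\le2^{kI+o(k)}(1+\ep)^k\,2^{-kE}\le2^{-ck},
\]
and the lemma follows from the definition of $M_s$ in (\ref{e_M}).\qed

\begin{thebibliography}{99}
\bibitem{TNG} H.~Tyagi, P.~Narayan and P.~Gupta, ``When is a function securely computable?'' \emph{IEEE Trans. Inform. Theory}, vol.~57, no.~10, 2011. Statement numbers refer to the July 2010 version, arXiv:1007.2945.

\bibitem{CZ10} C.~Chan and L.~Zheng, ``Mutual dependence for secret key agreement,'' \emph{Proc. 44th Annual Conference on Information Sciences and Systems}, 2010.

\bibitem{CK11} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

\bibitem{CN04} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inform. Theory}, vol.~50, no.~12, pp.~3047--3061, 2004.

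\bibitem{CN08} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiterminal channel models,'' \emph{IEEE Trans. Inform. Theory}, vol.~54, no.~6, pp.~2437--2452, 2008.

\bibitem{HTW16} M.~Hayashi, H.~Tyagi and S.~Watanabe, ``Secret key agreement: General capacity and second-order asymptotics,'' arXiv:1411.0735.

\bibitem{Kah96} J.~Kahn, ``Asymptotically good list-colorings,'' \emph{J. Combin. Theory Ser. A}, vol.~73, pp.~1--59, 1996.

\bibitem{LA18} C.~T.~Li and V.~Anantharam, ``One-shot variable-length secret key agreement approaching mutual information,'' arXiv:1809.01793.

\bibitem{PS89} N.~Pippenger and J.~Spencer, ``Asymptotic behavior of the chromatic index for hypergraphs,'' \emph{J. Combin. Theory Ser. A}, vol.~51, pp.~24--42, 1989.

\bibitem{Tya13} H.~Tyagi, ``Distributed function computation with confidentiality,'' arXiv:1204.2518.

\bibitem{TN13} H.~Tyagi and P.~Narayan, ``How many queries will resolve common randomness?'' arXiv:1305.1397.

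\bibitem{TW15} H.~Tyagi and S.~Watanabe, ``Converses for secret key agreement and secure computing,'' arXiv:1404.5715.

\bibitem{TW17} H.~Tyagi and S.~Watanabe, ``Universal multiparty data exchange and secret key agreement,'' arXiv:1605.01033.

\bibitem{VCKZ} P.~K.~Vippathalla, C.~Chan, N.~Kashyap and Q.~Zhou, ``Wiretap secret key agreement via secure omniscience,'' arXiv:2112.00394.
\end{thebibliography}
\end{document}
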